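\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Renormalization near even critical orders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Smania proved that, for critical orders close to an even
integer, renormalization of unimodal pairs has exactly one fixed point
of a given combinatorial type, that this point is hyperbolic, and that
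it attracts all infinitely renormalizable pairs of that type. We give a
shorter proof. Like the earlier proofs, it starts from the theory for
even orders. The a priori bound for the other orders is proved directly,
by pulling a round disc back twice along the renormalization cycle. It
uses neither bounded geometry nor polynomial-like extensions.
\end{abstract}

\maketitle

\section{Introduction}

Feigenbaum, and Coullet and Tresser, explained universality in families
of unimodal maps by conjecturing that renormalization has a hyperbolic
fixed point with one expanding direction. For a critical point of even
order this picture comes from the work of Sullivan~\cite{Su},
McMullen~\cite{McM} and Lyubich~\cite{Ly}; see also de Faria, de Melo and
Pinto~\cite{FMP} and Avila and Lyubich~\cite{AL}.

Less is known for an arbitrary order $\alpha>1$. Consider maps
$f=\phi\circ q_t$, where $\phi$ is an increasing diffeomorphism of
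$[-1,1]$ and
\[
q_t(x)=-2t|x|^\alpha+2t-1,\qquad t\in[0,1].
\]
Martens~\cite{Ma} found fixed points of renormalization of every
combinatorial type in this class. Cruz and Smania~\cite{CS} let
renormalization act on the pairs $(\phi,t)$ with $\phi$ real analytic,
and proved the following. Fix an even integer $d\ge2$ and a unimodal
permutation $\sigma$, let $\tR_\alpha$ be the renormalization of pairs
with combinatorics $\sigma$, and let $\alpha$ be sufficiently close
to~$d$.

\begin{thmA}
An iterate of $\tR_\alpha$ has a hyperbolic fixed point whose stable
manifold has codimension one.
\end{thmA}

\begin{thmB}
This pair is fixed by $\tR_\alpha$, and no other pair is.
\end{thmB}

\begin{thmC}
Every pair that is infinitely renormalizable with combinatorics $\sigma$
lies on its stable manifold.
\end{thmC}

Gorbovickis and Yampolsky~\cite{GY} later obtained, in a different space,
the whole horseshoe of bounded type. Both papers perturb from $\alpha=d$,
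and so do we. The main difficulty is to find one compact set which
absorbs the renormalizations of all infinitely renormalizable pairs, for
all $\alpha$ near $d$. In~\cite{CS} it comes from Sullivan's bounded
geometry, taken uniformly in $\alpha$, followed by an estimate of every
factor of the renormalized map and a summation over levels. In~\cite{GY}
it comes from the real bounds together with bounds of polynomial-like
type for non-integer orders, for which the reader is referred to the
proofs for even orders.

Here the compact set is obtained without these tools. We pull back a disc
around the shortest interval of the cycle, and this gives space around
the central interval. We then pull back a disc around the central
interval, and this is already the bound we need. The only dynamical
theorem used in this step is the absence of wandering intervals, for one
map at a time.

The remaining steps are short too. At $\alpha=d$, iterates of the
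operator on pairs and of the usual operator factor as $S\circ L$ and
$L\circ S$, so their derivatives have the same nonzero spectrum. This
replaces the study of $DL$ and of the eigenspaces in
\cite[Sections 5 and 6]{CS}. We also use the convergence theorem for even
orders in its known uniform form, so the quasiconformal argument of
\cite[Section 7]{CS} is not needed.

Most of the ingredients are classical. The use of the shortest interval
and of Poincar\'e neighborhoods is taken from Sullivan's theory; see
\cite{Su} and \cite[Chapter~VI]{MS}. That an analytic map almost
preserves such neighborhoods is due to de Faria and de Melo~\cite{FM}; we
include a short proof. The passage from $d$ to nearby orders by
compactness is common to \cite{CS} and \cite{GY}, and we phrase it with
two-sided orbits, in the manner of McMullen's towers.

Section~\ref{s:prel} contains the definitions and Section~\ref{s:stat}
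the precise statements. The a priori bound is proved in
Section~\ref{s:bounds}. Section~\ref{s:even} states the results for even
orders that we assume and applies them to pairs. Section~\ref{s:op}
constructs the complex operator and finds its spectrum, and
Section~\ref{s:proof} concludes. The appendix contains the lemma on
Poincar\'e neighborhoods.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
Let $I=[-1,1]$ and $D_a=\{z\in\C:\operatorname{dist}(z,I)<a\}$. Let $X_a$
be the affine Banach space of pairs $(\phi,t)$, where $t\in\C$ and $\phi$
is holomorphic on $D_a$, is continuous on $\overline{D_a}$ and fixes
$\pm1$. We use the sup norm. A \emph{unimodal pair} $\xi=(\phi,t)$
consists of an increasing real analytic diffeomorphism $\phi$ of $I$ and
a number $t\in[0,1]$. Its map of order $\alpha$ is
\[
f(x)=\phi(q_t(x))=F(|x|^\alpha),\qquad F(y)=\phi(2t-1-2ty).
\]
A nonconstant map determines its pair. Indeed, if
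$\phi\circ q_t=\chi\circ q_s$ with $0<t\le s$, then
$\chi(z)=\phi(-1+\frac ts(1+z))$ on $I$ by analyticity, and $z=1$ gives
$t=s$.

\subsection{Cycles of unimodal maps}
A \emph{cycle} of period $Q\ge2$ for $f$ is a family of nondegenerate
closed intervals $I_1,\dots,I_Q\subset I$ with disjoint interiors such
that
\begin{enumerate}
\item $I_Q=[-|p|,|p|]$, where $f^Q(p)=p$ and $|Df^Q(p)|\ge1$;
\item $f:I_j\to I_{j+1}$ is a diffeomorphism for $1\le j<Q$;
\item $f(I_Q)\subset I_1$ and $f(p)\in\partial I_1$.
\end{enumerate}
Its \emph{combinatorics} is the unimodal permutation that records the
order of the intervals on the line. In \cite{CS} the point $p$ must be
repelling. Allowing equality in (1) can only enlarge the class of pairs
covered by Theorems B and C, and the fixed point will have a
repelling~$p$.

If $f$ has a cycle and $c=f(0)$, then
\begin{equation}\label{e:basic}
I_j\subset(-1,1),\qquad I_Q\subset[-c,c],\qquad f([-c,c])\subset[-c,c].
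\end{equation}
The first inclusion holds because $|p|<1$, so $\pm1$ never enter $I_Q$.
The second holds because $I_Q=f(I_{Q-1})$ and $c=\max f$. If the third
failed, we would have $f^j(0)<-c$ for all $j\ge2$, whereas
$f^Q(0)\in I_Q$.

\subsection{Renormalization of pairs}
By (3), $F^{-1}(I_1)=|p|^\alpha\,[1-1/s,\,1]$ for a unique $s\in(0,1]$.
The \emph{renormalization} of $(\phi,t)$ along the cycle is the unimodal
pair $(\chi,s)$, where
\begin{equation}\label{e:ren}
\chi(z)=-\frac1p\,f^{Q-1}\circ
F\Bigl(|p|^\alpha\Bigl(1-\frac{1+z}{2s}\Bigr)\Bigr).
\end{equation}
Thus $\chi$ is $f^{Q-1}\circ\phi:\phi^{-1}(I_1)\to I_Q$ with domain and
range rescaled to $I$. This is the definition of \cite{CS} after the
intermediate affine maps are cancelled. We have
\begin{equation}\label{e:map}
\chi(q_s(x))=-f^Q(px)/p.
\end{equation}

\subsection{Orbits of pairs}
Fix a unimodal permutation $\sigma$ of period $k\ge2$, prime or not. An
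\emph{orbit of order $\alpha$} is a sequence $(\xi_n,p_n)_{n\ge0}$ with
the following property: the map $f_n$ of the unimodal pair
$\xi_n=(\phi_n,t_n)$ has a cycle with combinatorics $\sigma$ and periodic
point $p_n$, and $\xi_{n+1}$ is the renormalization of $\xi_n$ along it.
We write $\xi_{n+1}=\tR_\alpha\xi_n$. If there are several such cycles,
any of them may be used. A pair is \emph{infinitely renormalizable} if it
starts an orbit. A \emph{two-sided orbit} is defined in the same way,
with $n\in\mathbb Z$.

Orbits of every order exist. Indeed, the family $q_t$ is full
\cite[Section II.4]{MS}, so it contains an infinitely renormalizable map
with combinatorics $\sigma$. The periodic points of this map repel,
because its Schwarzian derivative is negative.

The first $n$ steps of an orbit combine into a cycle $(I^n_j)$ of $f_0$,
which we call \emph{level $n$}. Its period is $k^n$, its periodic point
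is
\begin{equation}\label{e:pn}
p^{(n)}=-(-p_0)(-p_1)\cdots(-p_{n-1}),
\end{equation}
and $\xi_n$ is the renormalization of $\xi_0$ along it. By
\eqref{e:basic} for $f_n$, every interval of level $n+1$ lies in the
interior of an interval of level $n$.

\begin{lemma}\label{l:mesh}
The numbers $\mu_n=\max_j|I^n_j|$ tend to zero.
\end{lemma}

\begin{proof}
Otherwise some nested sequence of intervals, one from each level, has a
nondegenerate intersection $W$. For $0<j<k^n$, the sets $f_0^i(W)$ and
$f_0^{i+j}(W)$ lie in intervals of level $n+1$ which are interior to
different intervals of level $n$. Their distance is therefore bounded
below independently of $i$. So $W$ is wandering: its images are disjoint
and do not converge to a periodic orbit.

However, an interval map has no wandering interval if it is $C^2$ away
from its critical point $0$ and equals $f_0(0)-|u|^\alpha$ near $0$, with
$\alpha>1$ and $u$ a $C^2$ local diffeomorphism vanishing at $0$; see
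\cite{SV} and \cite[Chapter IV]{MS}. This applies to $f_0$, with
$u(x)=xH(|x|^\alpha)$ and $H$ analytic and positive.
\end{proof}

\section{Precise statements}\label{s:stat}

\begin{theorem}[Complex bounds]\label{t:bounds}
There is an absolute constant $\kappa\in(0,1)$ with the following
property. For every orbit of any order $\alpha>1$ and all sufficiently
large $n$, the map $\phi_n^{-1}$ extends univalently to the disc
$|z|<(1+\kappa)^{1/\alpha}$.
\end{theorem}

How large $n$ must be depends on the orbit. Unlike \cite{CS}, we never
need this threshold to be uniform.

Fix an even integer $d\ge2$ and put $\rho=(1+\kappa)^{1/(d+1)}$. Let
$\cK$ be the set of unimodal pairs $(\phi,t)$ such that $\phi^{-1}$
extends univalently to $|z|<\rho$. These extensions fix $\pm1$. By
Koebe's theorems they form a compact family, and there is $\delta_0>0$
such that all their images contain $D_{3\delta_0}$. Fix any
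$\delta\in(0,\delta_0]$ and write $X=X_\delta$. Then $\cK$ is a compact
subset of $X$. By Theorem~\ref{t:bounds}, every orbit of order
$\alpha\le d+1$ has $\xi_n\in\cK$ for all large $n$.

There is $\varepsilon>0$ for which the next three theorems hold whenever
$|\alpha-d|<\varepsilon$. They are the precise forms of Theorems A, B
and~C.

\begin{theorem}[Hyperbolicity]\label{t:hyp}
There are $N\ge1$ and an open set $V\subset X$ on which $\tR_\alpha^N$
extends to a compact holomorphic operator $\cT_\alpha:V\to X$, depending
analytically on $\alpha$. It has a hyperbolic fixed point $\xi^*_\alpha$
with a stable manifold of codimension one, and
$\alpha\mapsto\xi^*_\alpha$ is real analytic.
\end{theorem}

\begin{theorem}[Uniqueness]\label{t:uniq}
The pair $\xi^*_\alpha$ belongs to $\cK$ and is fixed by $\tR_\alpha$,
along a cycle whose periodic point is repelling. No other unimodal pair
is fixed by $\tR_\alpha$.
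\end{theorem}

\begin{theorem}[Universality]\label{t:univ}
For every orbit of order $\alpha$, the pairs $\xi_n$ belong to $X$ for
large $n$ and converge exponentially to $\xi^*_\alpha$ in $X$.
\end{theorem}

\section{A priori bounds}\label{s:bounds}

Let $f=\phi\circ q_t$ be the first map of an orbit of order $\alpha>1$,
and let $c=f(0)$. For a level $n$, write $Q=k^n$, $p=p^{(n)}$ and
\[
J_j=f^j(I^n_Q)\subset I^n_j,\qquad 1\le j\le Q.
\]
Since $f_n(0)>0$, the interval $J_Q$ contains both $p$ and $0$, so
$f(J_Q)=J_1$. Thus $f$ permutes the $J_j$ cyclically. The rightmost one
is $J_1$, whose right endpoint is $c$.

Call an open interval $T\subset I$ \emph{free around $J_j$} if it
contains $J_j$ and contains no other $J_i$. It may overlap the neighbors
of $J_j$.

\begin{lemma}\label{l:free}
Let $T_j$ be free around $J_j$. Then there are intervals $T_i$ free
around $J_i$, for $1\le i<j$, such that each $f:T_i\to T_{i+1}$ is a
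diffeomorphism. Moreover $\sum_{i\le j}|T_i|\le6$.
\end{lemma}

\begin{proof}
If $j>1$, then $c\notin T_j$, since otherwise $T_j\supset J_1$. So $T_j$
has a diffeomorphic preimage $T_{j-1}\supset J_{j-1}$. This interval is
free because $f$ permutes the $J_i$. Continue by induction.

The left component of $T_i\setminus J_i$ contains the left endpoint of no
$J_l$. Hence these left components are pairwise disjoint. The same holds
for the right components and for the interiors of the $J_i$, so
$\sum|T_i|\le3|I|$.
\end{proof}

For an interval $T=(u,v)$ and $0<\theta<\pi$, the \emph{Poincar\'e
neighborhood} of $T$ is
\[
P_\theta(T)=\Bigl\{z\in\C:\Bigl|\arg\frac{z-u}{v-z}\Bigr|<\theta\Bigr\}.
\]
It meets the real line exactly in $T$. The set $P_{\pi/2}(T)$ is the disc
with diameter $T$, and $P_{3\pi/4}(T)$ has diameter less than $3|T|$.

\begin{lemma}\label{l:disc}
In Lemma~\ref{l:free}, suppose that $|T_j|\le3\mu_n$. Then
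$\max_i|T_i|\to0$ as $n\to\infty$, uniformly in $j$ and $T_j$. For all
large $n$, the inverse $h$ of
\[
f^{j-1}\circ\phi:\phi^{-1}(T_1)\to T_j
\]
extends univalently to the disc $P_{\pi/2}(T_j)$. The successive
preimages of this disc lie in the sets $P_{3\pi/4}(\phi^{-1}(T_i))$ and
$P_{3\pi/4}(T_i)$.
\end{lemma}

\begin{proof}
Fix $m$. The set $E$ of endpoints of the intervals of level $m$ is
forward invariant, and it is at positive distance from the intervals of
level $m+1$. For large $n$ the interval $T_j$ therefore misses $E$, by
Lemma~\ref{l:mesh}. Then every $T_i$ misses $E$, so it lies in an
interval of level $m$ and $|T_i|\le\mu_m$. This proves the first claim.

Now pull the disc back, alternately by $\phi^{-1}$ and by a branch of
$q_t^{-1}$. By Lemma~\ref{l:angle}, the branches of $q_t^{-1}$ do not
increase the angle $\theta$, and $\phi^{-1}$ on $T_i$ increases it by at
most $C|T_i|^2$, where $C$ depends only on $\phi$. The total increase is
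at most $6C\max_i|T_i|$, which is less than $\pi/4$ for large $n$. So the
angle stays below $3\pi/4$, and every step is defined and univalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounds}]
Let $n$ be large. The intervals of level $1$ lie in $(-1,1)$, so every
interval of length at most $3\mu_n$ that contains some $J_j$ lies in $I$.

Let $J_j$ be a shortest one among $J_1,\dots,J_Q$. The concentric open
interval $T_j$ of length $3|J_j|$ is free around $J_j$. Apply Koebe's
distortion theorem to the map $h$ of Lemma~\ref{l:disc}. It shows that
$h(T_j)=\phi^{-1}(T_1)$ extends on each side of $h(J_j)=q_t(I^n_Q)$ by at
least $\kappa|q_t(I^n_Q)|$, where $\kappa\in(0,1)$ is absolute. Put
\[
T=\{x\in\mathbb R:|x|<(1+\kappa)^{1/\alpha}|p|\}.
\]
By the formula for $q_t$ we have $f(T)\subset T_1$. Since $T_1$ is free
around $J_1$, the interval $T$ is free around $J_Q$.

Apply Lemma~\ref{l:disc} again, this time with $T_Q=T$. The inverse of
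$f^{Q-1}\circ\phi$ extends univalently to the disc with diameter $T$.
After the rescaling in \eqref{e:ren}, this inverse is $\phi_n^{-1}$.
\end{proof}

\section{Even order and the composition transformation}\label{s:even}

Let $\cU_a$ be the affine Banach space of holomorphic maps $g$ on $D_a$,
continuous on $\overline{D_a}$, such that $g(0)=1$ and $g(z)=G(z^d)$ near
$0$ with $G$ holomorphic. The usual renormalization with combinatorics
$\sigma$ is
\[
\cR g(z)=g^k(\lambda z)/\lambda,\qquad\lambda=g^k(0).
\]
Let $\cI$ be the set of maps $g(x)=G(x^d)$ of $I$ into itself, with $G$
real analytic, $G(0)=1$ and $G'<0$ on $[0,1]$, that are infinitely
renormalizable with combinatorics $\sigma$. Such a map is
\emph{polynomial-like} if it extends to a proper holomorphic map
$U\to U'$ of degree $d$ between real symmetric topological discs with
$I\subset U\Subset U'$. The modulus of the extension is that of
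$U'\setminus\overline U$.

We assume the following known results for the order $d$.

\begin{theorem}[Sullivan, McMullen, Lyubich]\label{t:even}
The operator $\cR$ has a polynomial-like fixed point $g_*\in\cI$, and the
following hold.
\begin{enumerate}
\item If $g\in\cI\cap\cU_a$, then some $\cR^mg$ has a polynomial-like
extension which is a rescaled iterate of $g|D_a$.
\item If $g\in\cI$ is polynomial-like, then $\cR^ng\to g_*$ uniformly on
$I$, at a rate that depends on $g$ only through a lower bound for the
modulus.
\item There are arbitrarily small $a>0$ for which an iterate $\cR^{N_0}$
is analytic from a neighborhood of $g_*$ in $\cU_a$ to $\cU_a$, with the
following property. Its derivative at $g_*$ has one algebraically simple
eigenvalue of modulus greater than $1$, and the rest of its spectrum lies
in the open unit disc.
\end{enumerate}
\end{theorem}

For (1) see \cite{Su}, \cite[Chapter VI]{MS} and \cite{LS}. For (2) see
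\cite{McM}, restated as \cite[Theorem 2.2]{FMP}, and \cite{AL} for all
even $d$. Statement (3) is the theorem of \cite{Ly} in the form of
\cite[Theorem 2.4]{FMP}. Those two papers are written for $d=2$. We take
(3) for every even $d$, as do both earlier proofs; see
\cite[Theorem 6.2]{CS} and \cite[Theorem 1.12 and Remark 1.13]{GY}.

We note two consequences. First, all periodic points of $g_*$ in $I$
repel, because an attracting or parabolic cycle of a polynomial-like map
attracts the critical point. Second, the extension in (1) persists on a
neighborhood of $g$ in $\cU_a$, with modulus bounded below. By (2) and a
finite covering,
\begin{equation}\label{e:unif}
\sup_I|\cR^ng-g_*|\to0
\quad\text{uniformly on compact subsets of }\cI\cap\cU_a.
\end{equation}

Fix $a$ as in (3), so small that the polynomials $q_t$ of order $d$, for
$t\in[0,1]$, map $D_a$ into $D_{\delta/2}$. For a pair $\xi$ with map $f$
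of order $d$, define the \emph{composition transformation} by
\[
L(\xi)(z)=f(cz)/c,\qquad c=f(0).
\]
It is holomorphic, with values in $\cU_a$, near every point of $\cK$ at
which $c\ne0$. Along an orbit of order $d$ in $\cK$, formulas
\eqref{e:basic} and \eqref{e:map} give $L(\xi_n)\in\cI$ and
$L(\xi_{n+1})=\cR L(\xi_n)$.

\begin{lemma}\label{l:compact}
Every sequence of orbits in $\cK$ whose orders tend to $\alpha>1$ has a
subsequence that converges term by term to an orbit of order $\alpha$
in~$\cK$.
\end{lemma}

\begin{proof}
By a diagonal argument we may assume that the pairs, the periodic points
and the intervals of the cycles converge at each step. The maps then
converge in $C^1$. So at each step the limit satisfies $|Df^k(p)|\ge1$,
and hence $p\ne0$. The limit intervals are nondegenerate, because
$f^{k-j}(I_j)=I_k$. They have disjoint interiors and lie in the same
order. In particular $0\notin I_j$ for $j<k$, so they form a cycle with
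combinatorics $\sigma$. Finally, \eqref{e:map} passes to the limit, and a
nonconstant map determines its pair.
\end{proof}

If the origin of the $i$-th orbit is first moved to a time
$n_i\to\infty$, the same argument gives a two-sided orbit.

\begin{proposition}\label{p:tower}
There is exactly one two-sided orbit of order $d$ in $\cK$. It is a
constant sequence $(\xi_*,p_*)$, the point $p_*$ is repelling, and
$L(\xi_*)=g_*$.
\end{proposition}

\begin{proof}
Existence follows from Theorem~\ref{t:bounds} and the preceding remark.
Let $(\xi_m,p_m)$ be any such orbit and put $c_m=f_m(0)$. By
Lemma~\ref{l:compact}, the first terms of the orbits of order $d$ in
$\cK$ form a compact set, which $L$ maps into $\cI\cap\cU_a$. Since
$L(\xi_m)=\cR^nL(\xi_{m-n})$ for all $n$, \eqref{e:unif} gives
$L(\xi_m)=g_*$.

It remains to determine the scale $c_m$. A fixed point of $f_m$
corresponds to a periodic point of $f_{m-1}$ in
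$[-|p_{m-1}|,|p_{m-1}|]\subset[-c_{m-1},c_{m-1}]$, and hence to a
periodic point of $g_*$ in $I$. So it is repelling. In particular
$p_{m-1}$ is repelling. Also, $f_m-\mathrm{id}$ has positive derivative
at each of its zeros in $[-1,0]$, so $-1$ is its only zero there.

Let $f$ and $\tilde f$ be two maps occurring in such orbits, with
critical values $c\ge\tilde c$, and put $b=\tilde c/c$. Both are
rescalings of $g_*$ near $0$, so $\tilde f(bx)=bf(x)$ on $I$ by
analyticity. Thus $\tilde f$ fixes $-b$. This forces $b=1$ and
$\tilde f=f$. The common map determines $\xi_m$, and \eqref{e:map} at
$x=0$ determines $p_m$.
\end{proof}

\begin{corollary}\label{c:trap}
Let $O$ be an open neighborhood of $(\xi_*,p_*)$ in $X\times\mathbb R$.
If $\alpha$ is close enough to $d$, then every orbit of order $\alpha$
has $(\xi_n,p_n)\in O$ for all large $n$.
\end{corollary}

\begin{proof}
Otherwise there are orbits of orders $\alpha_i\to d$, each with
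infinitely many terms outside $O$. By Theorem~\ref{t:bounds} we may
discard an initial segment of each and assume that they lie in $\cK$.
Move the origin of the $i$-th orbit to a time $n_i\ge i$ at which it is
outside $O$, and pass to a limit. We obtain a two-sided orbit of order
$d$ in $\cK$ with a term outside $O$, contrary to
Proposition~\ref{p:tower}.
\end{proof}

\section{The complex renormalization operator}\label{s:op}

Write $\xi_*=(\phi_*,t_*)$, let $f_*$ be its map, and put $c_*=f_*(0)$.
For complex arguments near an interval not containing $0$, we read
$|z|^\alpha$ as the principal power $(\pm z)^\alpha$, with the sign of
that interval.

\begin{lemma}\label{l:op}
Let $N$ be large and $Q=k^N$. Then formula \eqref{e:ren} defines
\begin{enumerate}
\item a holomorphic map $(\alpha,\xi)\mapsto\cT_\alpha(\xi)\in
X_{2\delta}$ near $(d,\xi_*)\in\C\times X$, which equals
$\tR_\alpha^N\xi$ for real data;
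\item a holomorphic map $g\mapsto S(g)\in X$ near $g_*\in\cU_a$, when
$\alpha=d$ and $f,F$ are replaced by $g,G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $p$ and $s$ in \eqref{e:ren} satisfy
\begin{equation}\label{e:ps}
f^Q(p)=p,\qquad\chi(1)=1.
\end{equation}
At $(d,\xi_*)$ the solution given by level $N$ of the constant orbit is
nondegenerate, because $p$ is repelling and $\chi'(1)\ne0$. So it has a
unique local continuation, and this is holomorphic. The same holds at
$g_*$, with $p$ divided by $c_*$.

At $(d,\xi_*)$ we have $(\chi,s)=(\phi_*,t_*)$. If
$z\in\overline{D_{2\delta}}$, then $|\phi_*(z)|<\rho$. So $-p\phi_*(z)$
lies in the disc with diameter $T$ used at the end of the proof of
Theorem~\ref{t:bounds}, and the intermediate values in \eqref{e:ren} are
its successive preimages. By Lemma~\ref{l:disc}, the arguments of
$\phi_*$ lie in $D_{\delta/2}$ when $N$ is large. The arguments of $f_*$
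lie in the sets $P_{3\pi/4}(T_i)$ with $i<Q$. These sets avoid the cut of
the power, since $0\notin T_i$. As $\overline{D_{2\delta}}$ is compact,
the composition is still defined on it for all nearby data, and depends
holomorphically on them.

For real data the cycles of levels $1,\dots,N$ persist. Indeed, in each
of them $p$ is repelling, $f_*(0)$ is interior to $I_1$, and two
intervals can touch only at a point of the orbit of $p$. This proves (1).

For (2), the arguments of $g_*$ are those of $f_*$ divided by $c_*$. As
$N\to\infty$ they approach the critical orbit of $g_*$, which lies in
$I$. So they lie in $D_{a/2}$ for large $N$. The argument of $G$ is
$O(|p|^d)$, which tends to $0$, and $G$ is holomorphic on $|y|<a^d$ with
bounded linear dependence on $g$. We conclude as before.
\end{proof}

Fix such an $N$ which is a multiple of $N_0$. From now on $\cT_\alpha$
takes values in $X$. It is compact, because the inclusion
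$X_{2\delta}\to X$ is compact.

\begin{proposition}\label{p:spec}
The operator $D\cT_d(\xi_*)$ has one algebraically simple eigenvalue of
modulus greater than $1$, and the rest of its spectrum lies in the open
unit disc.
\end{proposition}

\begin{proof}
The pair defined by \eqref{e:ren} does not change when $f$ is conjugated
by a linear map. Together with \eqref{e:map}, this gives
\[
S\circ L=\cT_d\ \text{ near }\xi_*,\qquad
L\circ S=\cR^N\ \text{ near }g_*.
\]
With $A=DL(\xi_*)$ and $B=DS(g_*)$, we get $D\cT_d(\xi_*)=BA$ and
$D\cR^N(g_*)=AB$. For any bounded operators, $AB$ and $BA$ have the same
nonzero spectrum. For $\lambda\ne0$, the operator $A$ maps
$\ker(BA-\lambda)^j$ injectively into $\ker(AB-\lambda)^j$, and $B$ does
the reverse. So the algebraic multiplicities agree too. Now apply
Theorem~\ref{t:even}(3).
\end{proof}

\section{Proofs of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:hyp}]
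By Proposition~\ref{p:spec}, $D\cT_d(\xi_*)-\mathrm{Id}$ is invertible.
The implicit function theorem gives an analytic family $\xi^*_\alpha$ of
fixed points of $\cT_\alpha$ with $\xi^*_d=\xi_*$, real for real
$\alpha$. The spectral property in Proposition~\ref{p:spec} is open. So
$\xi^*_\alpha$ is hyperbolic, and its stable manifold has codimension
one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
Split vectors as $v=v^s+v^u$ according to Proposition~\ref{p:spec}.
Choose $\nu<1$ and an equivalent norm $|v|=\max(|v^s|,|v^u|)$ in which
$D\cT_d(\xi_*)$ contracts the first component by $\nu$ and expands the
second by $\nu^{-1}$. Take $\gamma>0$ with
$\nu+\gamma<1<\nu^{-1}-\gamma$. Take a ball $V$ around $\xi_*$ such that,
for $\alpha$ near $d$, we have $\xi^*_\alpha\in V$ and
$\|D\cT_\alpha-D\cT_d(\xi_*)\|\le\gamma$ on $V$.

Suppose that $\cT_\alpha^j\xi\in V$ for all $j\ge0$, and put
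$v_j=\cT_\alpha^j\xi-\xi^*_\alpha$. Then
\[
|v^s_{j+1}|\le(\nu+\gamma)|v_j|,\qquad
|v^u_{j+1}|\ge\nu^{-1}|v^u_j|-\gamma|v_j|.
\]
If $|v^u_j|>|v^s_j|$ for some $j$, this inequality persists and $v_j$ is
unbounded, which is impossible. Hence $|v_j|=|v^s_j|$ for all $j$, and
$v_j\to0$ exponentially.

Now apply Corollary~\ref{c:trap} to a small neighborhood
$O\subset V\times\mathbb R$. Consider an orbit of order $\alpha$ and a
large $n$. The pair $\xi_{n+N}$ is obtained from $\xi_n$ by
\eqref{e:ren}, with $Q=k^N$, $s=t_{n+N}$ and $p$ formed from
$p_n,\dots,p_{n+N-1}$ as in \eqref{e:pn}. If $O$ is small enough, $(p,s)$
is the local solution of \eqref{e:ps} that defines $\cT_\alpha$. So
$\xi_{n+N}=\cT_\alpha\xi_n\in V$ for all large $n$. The previous
paragraph applies to each residue class of $n$ modulo $N$, and shows that
$\xi_n\to\xi^*_\alpha$ exponentially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
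Take any orbit of order $\alpha$. By Theorem~\ref{t:bounds} and
Lemma~\ref{l:compact}, its shifts accumulate on an orbit in $\cK$. By
Theorem~\ref{t:univ}, every pair of the limit orbit is $\xi^*_\alpha$. So
$\xi^*_\alpha$ lies in $\cK$ and is fixed by $\tR_\alpha$. Its periodic
point is close to $p_*$ by Corollary~\ref{c:trap}, and is therefore
repelling. Any fixed pair gives a constant orbit, so it equals
$\xi^*_\alpha$ by Theorem~\ref{t:univ}.
\end{proof}

\appendix

\section{Univalent maps and Poincar\'e neighborhoods}

The first part of the next lemma is Sullivan's use of the Schwarz
lemma~\cite{Su}. The second is a version of \cite[Lemma 3.3]{FM}.

\begin{lemma}\label{l:angle}
Let $T\subset I$ be an open interval and $0<\theta\le3\pi/4$.
\begin{enumerate}
\item If $T\subset(-1,2t-1)$, then each inverse branch $h$ of $q_t$ on
$T$ extends univalently to $P_\theta(T)$ and maps it into
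$P_\theta(h(T))$.
\item Let $\psi$ be an increasing real analytic diffeomorphism of $I$.
There are $\eta,C>0$, depending only on $\psi$, such that if $|T|<\eta$,
then $\psi$ is univalent on $P_\theta(T)$ and maps it into
$P_{\theta+C|T|^2}(\psi(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\C_T=(\C\setminus\mathbb R)\cup T$. In the hyperbolic metric of
$\C_T$, the set $P_\theta(T)$ is the neighborhood of $T$ of a radius that
depends only on $\theta$. Since $\alpha>1$, the branch
$h(z)=\pm((2t-1-z)/2t)^{1/\alpha}$ maps $\C_T$ univalently into
$\C_{h(T)}$. Apply the Schwarz lemma.

(2) Choose $\eta$ so that $\psi$ is holomorphic with
$\operatorname{Re}\psi'>0$ on the convex set $D_{4\eta}$. The difference
quotients of $\psi$ then have positive real part. So $\psi$ is univalent
there, and
\[
\Lambda(z,w)=\log\frac{\psi(z)-\psi(w)}{z-w}
\]
is holomorphic on $D_{4\eta}\times D_{4\eta}$ and real at real points.
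Let $M$ bound $|\partial_z\partial_w\Lambda|$ on
$D_{3\eta}\times D_{3\eta}$. For $T=(u,v)$ and
$z\in P_\theta(T)\subset D_{3\eta}$,
\[
\frac{\psi(z)-\psi(u)}{\psi(v)-\psi(z)}
=\frac{z-u}{v-z}\;e^{\Lambda(z,u)-\Lambda(z,v)}.
\]
The exponent differs from the real number $\Lambda(u,u)-\Lambda(u,v)$ by
at most $M|z-u|\,|T|\le3M|T|^2$. Take $C=3M$, and decrease $\eta$ so that
$C\eta^2<\pi/4$.
\end{proof}

\end{document}
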